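\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{osse}[teor]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\oth}{\overline{\theta}}
\newcommand{\uth}{\underline{\theta}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Absolute zero in finite time for a forced viscous gas]{Absolute zero in finite time for a forced viscous gas: hard spheres and arbitrarily small viscosity exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Navier--Stokes--Fourier system for an ideal gas in mass coordinates, with viscosity $\theta^\alpha$ and heat conductivity $\theta^\beta$. Let $\alpha,\beta>0$ and $\alpha+\beta\le1$. For every smooth initial state and every $T>0$ we construct a $C^\infty$ body force under which the temperature vanishes and the density becomes infinite at time $T$. No heat is removed from the gas. The result covers hard spheres and arbitrarily small $\alpha$, whereas no bounded force has this effect when $\alpha=0$. The construction also applies, for some $T$, if $\beta<1$ and $(\gamma-1)(\alpha+\beta-1)<1$. The proof rests on a cascade of motionless insulating layers and expanding cooling layers, on a barrier defined through its heat flux, and on parabolic estimates which require no upper bound for the density.
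\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the positivity of the absolute temperature in a viscous, heat-conducting ideal gas which moves in one space dimension under a body force. The unknowns are the specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$. They depend on the time $t$ and on the Lagrangian mass coordinate $x\in\T=\R/2\mathbb Z$, and they solve
\begin{align}
v_t&=u_x,\label{eq:mass}\\
u_t+\Big(\frac{R\theta}{v}\Big)_x&=\Big(\frac{\mu(\theta)u_x}{v}\Big)_x+f,\label{eq:mom}\\
c_v\theta_t+\frac{R\theta u_x}{v}&=\Big(\frac{\kappa(\theta)\theta_x}{v}\Big)_x+\frac{\mu(\theta)u_x^2}{v}.\label{eq:heat}
\end{align}
Here $R,c_v>0$ are constants, $\gamma=1+R/c_v$ is the adiabatic exponent, and $f=f(x,t)$ is the force per unit mass. The viscosity and the heat conductivity are
\begin{equation}\label{eq:coeff}
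\mu(\theta)=\mu_0\theta^\alpha,\qquad \kappa(\theta)=\kappa_0\theta^\beta,\qquad \mu_0,\kappa_0>0 .
\end{equation}
Kinetic theory gives $\alpha=\beta=\frac12$ for hard spheres, and $\alpha=\beta=\frac12+\frac2a$ for a repulsive potential decaying with the power $a$ of the distance \cite{CC}.

For constant viscosity the large-data theory is classical. Kazhikhov and Shelukhin \cite{KS} proved global solvability for $\alpha=\beta=0$, and large external forces can be included (see \cite{AKM,AZ}). The case $\alpha=0<\beta$ was treated by Jenssen and Karper \cite{JK} and by Pan and Zhang \cite{PZ}. These works rely on Kazhikhov's representation of $v$, which is not available when $\mu$ depends on $\theta$. Whether the large-data theory extends to $\alpha>0$ is a long-standing question, emphasized in \cite{JK}. The published global results for large data have $f=0$ and need a parameter to be small or large in terms of the data. They assume that $\gamma-1$ is small \cite{LYZZ}, that $\alpha$ is small \cite{WZ,SZZ,WaZh}, or that the background temperature is high \cite{LLS,Chen}.

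The bounds on the temperature and on the density depend on each other. The cooling term in \eqref{eq:heat} can be absorbed by the viscous heating, up to an error of order $\theta^{2-\alpha}/v$. For $\alpha\le1$ this keeps $\theta$ positive as long as the density is bounded; see \cite{MV,BV} for lower bounds on the temperature of weak solutions in three dimensions. The density, in turn, is controlled by the viscosity, which degenerates at $\theta=0$. Singularities of compressible viscous flows have been found in the presence of initial vacuum \cite{Xin}, and through implosion in three dimensions \cite{MRRS,CLZ}. We know of no published example of a breakdown of \eqref{eq:mass}--\eqref{eq:coeff} from smooth positive data.

We show that, once a smooth force is allowed, the answer to the question above is negative for hard spheres and for arbitrarily small $\alpha>0$. \emph{Every} smooth initial state can be driven to zero temperature and infinite density in finite time (see Theorem \ref{thm:main}). For $\alpha=0$ this is impossible (see Proposition \ref{prop:const}). In particular, the thresholds on $\alpha$ and on the background temperature mentioned above have no analogue which is uniform with respect to the force.

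We prescribe $v$, solve \eqref{eq:heat} exactly, and read off $f$ from \eqref{eq:mom}. Defining the force as a residual which vanishes to infinite order at the singular point is an idea used in recent blow-up constructions for incompressible fluids \cite{CMZ,ABC,LR}. Those constructions amplify oscillations, while ours is a refrigerator. The obstacle it has to overcome can be seen by scaling. Consider a layer of small mass $\ell$ and small temperature $\theta$ during a time of order $\ell$. Friction overheats the layer when it is compressed or expanded, unless $v\lesssim\ell\,\theta^{1-\alpha}$. The layer is a thermal insulator only if $v\gtrsim\theta^\beta/\ell$. For $\alpha+\beta\le1$ these conditions are incompatible, so that cold gas cannot be expanded into an insulator.

We therefore interlace two families of layers, which accumulate at $x=0$. The \emph{insulators} are left behind by the compression long before the cold reaches their scale, and are essentially at rest afterwards. The \emph{working layers} between them are compressed much further, and then expand until the final time. Each working layer absorbs the heat coming from the centre, as well as the heat which leaks in from outside. The pressure and the viscous stress remain smaller than a positive power of $\theta$, and $\theta$ decays faster than every power of $\ell$. This is why the force is smooth.

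Let us state the limits of the result. The force is smooth as a function of the mass coordinate, in which the system is posed. In Eulerian variables we claim only its continuity at the singular point. We do not decide the case $f=0$, and we do not treat $\beta=0$ or $\beta\ge1$.

\medskip
\paragraph{\bf Outline.} Section \ref{sec:model} recalls the balance laws and reduces the problem to the heat equation. Section \ref{sec:notation} fixes the notation, and Section \ref{sec:main} contains the assumptions and the statements. The specific volume is constructed in Section \ref{sec:volume}. The breakdown is proved in Section \ref{sec:proof}, and constant viscosity is discussed in Section \ref{sec:const}. The parabolic estimates are collected in the Appendix.

\section{The model and its balance laws}\label{sec:model}

\subsubsection*{Balances of total energy and entropy}
Smooth solutions satisfy
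\begin{gather}
\frac{\mathrm d}{\mathrm dt}\int_\T v\dd x=0,\qquad \frac{\mathrm d}{\mathrm dt}\int_\T\Big(c_v\theta+\frac{u^2}{2}\Big)\dd x=\int_\T fu\dd x,\label{eq:energy}\\
\frac{\mathrm d}{\mathrm dt}\int_\T(c_v\log\theta+R\log v)\dd x=\int_\T\Big(\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big)\dd x\ge0.\notag
\end{gather}
Thus the gas exchanges work, but no heat, with its surroundings.

\subsubsection*{Reduction to the heat equation}
Let $v>0$ be given, with $\int_\T v\dd x$ constant in time, and put $w=\log v$. If $\theta$ solves \eqref{eq:heat} with $u_x$ replaced by $v_t$, then \eqref{eq:mass}--\eqref{eq:heat} hold with
\begin{equation}\label{eq:uf}
u=u_0(0)+\int_0^xv_t\dd x',\qquad f=u_t-\Sigma_x,\qquad \Sigma=\mu_0\theta^\alpha w_t-\frac{R\theta}{v}.
\end{equation}
Set $r=\gamma-1$ and $k=\kappa_0/((1+\beta)c_v)$. For $m\ge0$ we introduce the normalized operator
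\begin{equation}\label{eq:H}
\Hc_m[\theta]=\theta_t-\Big(\frac{(\theta^{1+\beta})_x}{v}\Big)_x+r\theta w_t-m\,\theta^\alpha\frac{v_t^2}{v}.
\end{equation}
Given $\Lambda,N>0$, the equation $\Hc_m[\theta]=0$ is equivalent to \eqref{eq:heat} for the pair
\begin{equation}\label{eq:scaling}
\big(k\Lambda^\beta Nv,\ \Lambda\theta\big)(x,t/N),\qquad\text{provided that}\quad m=\frac{\mu_0k}{c_v}\Lambda^{\alpha+\beta-1}.
\end{equation}

\subsubsection*{Boundary and initial conditions}
We impose $(v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0)$. A smooth solution with $v,\theta>0$ is determined by its data and by $f$, as an $L^2$ estimate for the difference of two solutions shows. If $v,\theta$ are even and $u$ is odd in $x$, then $u=\theta_x=0$ at $x=\pm1$. In this case the solution also describes a gas between two fixed insulated walls.

\section{Notation and functional setting}\label{sec:notation}

\begin{enumerate}[label=\textnormal{(N\arabic*)},leftmargin=*]
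\item \textbf{Domains.} We identify $\T$ with $[-1,1]$. In the construction the singular point is $(0,0)$, and we write $\tau=-t$ and $Q=\T\times[-\frac14,0)$.
\item \textbf{Function spaces.} Smooth means $C^\infty$, up to the boundary of closed sets. A smooth function is \emph{flat} at a point if it vanishes there with all its derivatives. The norm of $L^p$ in the space variable is $\|\cdot\|_p$.
\item \textbf{Constants.} The construction involves a large number $M$, a function $G$ and a small number $\eps$. Unless stated otherwise, $C$ is independent of $M,G,\eps$ and $m$. The constants $C_*,c_*>0$ may depend on $M$ and $G$, but not on $\eps$ or $m$. All constants may depend on the coefficients of the system and on the number of derivatives taken.
\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{Assumptions on the coefficients}
We assume \eqref{eq:coeff} with
\begin{equation}\label{hp}
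\alpha>0,\qquad 0<\beta<1,\qquad (\gamma-1)(\alpha+\beta-1)<1 .
\end{equation}
The last condition holds for every $\gamma>1$ if $\alpha+\beta\le1$. It also holds whenever $\alpha\le1$ and $\gamma\le2$. Hence \eqref{hp} covers the monatomic gas of hard spheres, and all repulsive potentials with $a>4$.

\subsection{Finite-time breakdown under a smooth force}

\begin{teor}[Absolute zero in finite time]\label{thm:main}
Assume \eqref{hp}, and let $v_0,u_0,\theta_0\in C^\infty(\T)$ with $v_0,\theta_0>0$. There exist $T>0$, a force $f\in C^\infty(\T\times[0,\infty))$ with bounded support, and $v,u,\theta\in C^\infty(\T\times[0,T])$ with the following properties.
\begin{enumerate}
\item[1)] $(v,u,\theta)$ is the smooth solution of \eqref{eq:mass}--\eqref{eq:heat} on $\T\times[0,T)$ with data $(v_0,u_0,\theta_0)$.
\item[2)] $v$ and $\theta$ are positive on $\T\times[0,T]$ except at $(0,T)$, where both are flat. In particular, for every $n\in\N$,
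\[
\lim_{t\uparrow T}\frac{\theta(0,t)}{(T-t)^n}=0,\qquad \lim_{t\uparrow T}\frac{(T-t)^n}{v(0,t)}=\infty .
\]
\item[3)] The pressure $R\theta/v$ and the viscous stress $\mu(\theta)u_x/v$ extend smoothly to $\T\times[0,T]$.
\end{enumerate}
If $\alpha+\beta\le1$, then $T>0$ can be prescribed arbitrarily. If $v_0,\theta_0$ are even and $u_0$ is odd, the solution has the same symmetry.
\end{teor}

\begin{osse}
The Eulerian position of a particle is $X=u_0(0)t+\int_0^xv\dd x'$. By 2), the map $(x,t)\mapsto(X,t)$ is a homeomorphism up to $t=T$, and a local diffeomorphism away from $(0,T)$. In Eulerian variables the force is therefore continuous, and smooth away from one point. Viewed as a planar flow, the solution also solves the three-dimensional periodic Navier--Stokes--Fourier system with shear viscosity $\frac34\mu(\theta)$, zero bulk viscosity and a continuous force.
\end{osse}

\subsection{Constant viscosity}
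The condition $\alpha>0$ cannot be dropped. The following statement is essentially due to Kazhikhov (see \cite{KS,AKM}). We include its short proof for completeness.

\begin{prop}\label{prop:const}
Let $\alpha=0$ and $\beta\ge0$, and let $f$ be bounded. Every smooth solution with $v,\theta>0$ on $\T\times[0,T)$, $T<\infty$, satisfies $\inf v>0$ and $\inf\theta>0$.
\end{prop}

\section{Construction of the specific volume}\label{sec:volume}

We first choose a temperature profile $\Theta$, then the layers and a local scale $\ell$, and finally $v$. Throughout, we fix an exponent
\begin{equation}\label{eq:lambda}
\max\{\beta,1-\alpha\}<\lambda<1 .
\end{equation}

\subsection{Slowly varying parameters}
Fix a smooth function $H$ with $H=0$ on $(-\infty,0]$, $H=1$ on $[2,\infty)$ and $0\le H'\le1$. Let $M\ge1$, and let $s_1\ge0$, $s_{j+1}\ge s_j+2$. These numbers will be chosen in Section \ref{sec:proof}. For $l>0$ we define
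\begin{gather*}
G(l)=e^{3M}+\sum_{j\ge1}H\big(\log(1/l)-s_j\big),\\
E=G^{1/(3M)},\qquad b=\log E,\qquad \Theta(l)=\exp\Big(-\int_l^1b(s)\frac{\mathrm ds}{s}\Big).
\end{gather*}
Then $-1\le lG'\le0$ and $|l^jG^{(j)}|\le C$ for $j\ge1$. Moreover $b\ge1$, and $b(l)\to\infty$ as $l\to0$. Thus $\Theta$ is increasing and $\Theta(l/2)\le\Theta(l)/2$. Since $e^{G(l)}\le e^{G(1)}/l$ for $l\le1$, we have
\begin{equation}\label{eq:flat}
\sup_{0<l\le1}\Theta(l)^\eta\, l^{-n}e^{nG(l)}<\infty\qquad\text{for all }\eta>0,\ n\in\N .
\end{equation}
If $\frac1{100}\le l/l'\le100$, then $|G(l)-G(l')|\le5$. Consequently
\begin{equation}\label{eq:slow}
E(l)^p\le2E(l')^p\quad(0\le p\le3M),\qquad \Theta(l)\le E(l')^C\Theta(l').
\end{equation}
As $E\ge e$, any constant $C$ can be absorbed into a factor $E^C$. We use this and \eqref{eq:slow} without further mention.

\subsection{The layers and the local scale}
Let $x_n=2^{-n}$, $n\ge1$. The insulators and their cores are
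\[
I_n=\Big\{\tfrac58\le\frac{|x|}{x_n}\le\tfrac78\Big\},\qquad I_n'=\Big\{\tfrac{11}{16}\le\frac{|x|}{x_n}\le\tfrac{13}{16}\Big\}.
\]
The working layers form the complement of $\bigcup_nI_n$. Put $\chi(x)=\sum_n\chi_0(|x|/x_n)$, where $0\le\chi_0\le1$ is smooth, supported in $[\frac58,\frac78]$, and equal to $1$ on $[\frac{11}{16},\frac{13}{16}]$. We require that
\begin{equation}\label{eq:chi}
|\chi_0^{(j)}|\le C_{j,\eta}\,\chi_0^{1-\eta}\qquad\text{for all } j\in\N,\ \eta\in(0,1).
\end{equation}
The usual cutoff functions built from $e^{-1/\xi}$ have this property.

Next, let $d_0$ be smooth and nondecreasing, with $d_0=\frac12$ on $[\frac12,\frac{11}{16}]$ and $d_0=1$ on $[\frac{13}{16},1]$. Set $d(x)=x_nd_0(|x|/x_n)$ for $x_{n+1}\le|x|\le x_n$, $d(x)=\frac12$ for $|x|\ge\frac12$, and $d(0)=0$. Then $|x|/2\le d\le2|x|$, and $d$ varies only in the cores.

Finally, let $h$ be smooth and convex, with $h=1$ on $[0,\frac1{16}]$ and $h'=1$ on $[\frac18,\infty)$. Then $h(y)=y+c$ for $y\ge\frac18$, with $\frac78\le c<1$. On $Q$ we define
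\[
\ell=\tau\,h(d/\tau),\qquad \varphi=\tau/\ell\in(0,1].
\]
The function $\ell$ is nondecreasing in $|x|$, and for $x\ne0$ it extends smoothly to $t=0$. With $y=d/\tau$ we have $-\ell_t=h-yh'$ and $-\ell\varphi_t=yh'/h$. It follows that
\begin{gather}
\max\{\tau,d\}\le\ell\le\tau+d\le1,\qquad \tfrac78\le-\ell_t\le1,\qquad |\partial_x^i\partial_t^j\ell|+\ell\,|\partial_x^i\partial_t^j\varphi|\le C\ell^{1-i-j},\label{eq:ell}\\
\varphi_t\le0\ \text{ on }Q,\qquad -\varphi_t\ge\frac1{9\ell}\ \text{ if }|x|\ge\frac\tau4,\label{eq:phi}\\
\operatorname{supp}\ell_x(\cdot,t)\subset\bigcup\nolimits_nI_n'\cap\{\ell/34\le|x|\le2\ell\}.\label{eq:ellx}
\end{gather}
From now on, $G,E,b,\Theta$ without an argument are evaluated at $\ell(x,t)$.

\subsection{The specific volume}
Fix an even $\psi\in C^\infty(\T)$, supported in $I_1'$, with $\int_\T\psi\dd x=1$. For $\eps>0$ we set
\begin{equation}\label{eq:v}
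\begin{gathered}
v_I=\frac{\chi(x)\,\Theta(|x|)^\beta}{E(|x|)^{2M}|x|},\qquad v_W=\eps\,\Theta^\lambda e^{-G\varphi},\\
v=v_I+v_W-\psi(x)\int_\T v_W(x',t)\dd x'.
\end{gathered}
\end{equation}
The last term keeps $\int_\T v\dd x$ constant. By \eqref{eq:flat} and \eqref{eq:ell}, the functions $v_I$ and $v_W$ are smooth on $\overline Q$ and flat at $(0,0)$, and
\begin{equation}\label{eq:vW}
|\partial_x^i\partial_t^jv_W|\le C\,(G/\ell)^{i+j}v_W.
\end{equation}
On $\operatorname{supp}\psi$ we have $\ell\ge\frac14$, $v_I\ge c_*$ and $v_W\ge c_*\eps$, while all derivatives of $v-v_I$ are bounded by $C_*\eps$. Hence, if $\eps$ is small in terms of $M$ and $G$,
\begin{equation}\label{eq:vbounds}
v\ge\max\{v_W,\tfrac12v_I\},\qquad |\partial_t^jv|\le C_*(G/\ell)^jv_W\quad(j\ge1).
\end{equation}
In particular $v>0$ on $\overline Q\setminus\{(0,0)\}$. We compute
\[
\partial_t\log v_W=(\lambda b-\ell G'\varphi)\frac{\ell_t}{\ell}-G\varphi_t,\qquad 0\le\lambda b-\ell G'\varphi\le2b .
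\]
Off $\operatorname{supp}\psi$ we have $w_t=(v_W/v)\,\partial_t\log v_W$, and on $\operatorname{supp}\psi$ we have $|w_t|\le C_*\eps$. For small $\eps$, \eqref{eq:phi} thus gives
\begin{gather}
-\frac{2b}{\ell}\le w_t\le-G\varphi_t+\frac1{4r\ell}\qquad\text{on }Q,\label{eq:wt}\\
w_t+\frac{2b}\ell\ge\frac{G}{9\ell}\qquad\text{if }x\notin\bigcup\nolimits_nI_n\text{ and }|x|\ge\frac\tau4 .\label{eq:pump}
\end{gather}
The last inequality expresses the expansion of the working layers.

\section{Finite-time breakdown}\label{sec:proof}

We state three intermediate results in Section \ref{subsec:inter}, deduce Theorem \ref{thm:main} in Section \ref{subsec:proofmain}, and prove them in Section \ref{subsec:proofinter}. The parameters are chosen in the order $M$, $(s_j)$, $m$, $\eps$.

\subsection{Intermediate results}\label{subsec:inter}
In these statements, $\Hc_m$ is the operator \eqref{eq:H} associated with \eqref{eq:v}.

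\begin{lemm}[Upper barrier]\label{lem:upper}
There is $M\ge1$, depending only on $\alpha,\beta,r,\lambda$ and the fixed cutoff functions, with the following property. For every choice of $(s_j)$ there is $\eps_0>0$ such that, if $m\ge0$ and $0<\eps\le\eps_0/(1+m)$, then \eqref{eq:vbounds}--\eqref{eq:pump} hold and there is a smooth function $\oth$ on $Q$ with
\[
\Hc_m[\oth]>0,\qquad E^{-C}\Theta\le\oth\le E^C\Theta .
\]
\end{lemm}

\begin{lemm}[Lower barrier]\label{lem:lower}
In the setting of Lemma \ref{lem:upper}, the function $\uth=\delta\,\Theta\,e^{rG(\varphi-2)}$ satisfies $\Hc_m[\uth]<0$ on $Q$ for all sufficiently small $\delta>0$.
\end{lemm}

\begin{lemm}[Bounds for the derivatives]\label{lem:tame}
The sequence $(s_j)$ can be chosen so that the following holds for all $m,\eps$ as in Lemma \ref{lem:upper} and all $\delta>0$. Let $\theta$ be a smooth solution of $\Hc_m[\theta]=0$ on $\T\times[-\frac18,0)$ with $\uth\le\theta\le\oth$. Then, for all $i+j\ge1$ and $\eta>0$,
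\begin{equation}\label{eq:tame}
\sup_{\T\times[-\frac18,0)}\Theta^{\eta}\big(|\partial_x^i\partial_t^j\log\theta|+|\partial_x^i\partial_t^jw|\big)<\infty .
\end{equation}
\end{lemm}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proofmain}
Fix $M$, $(s_j)$ and $\eps_0$ as in the lemmas. Let $\Lambda\ge1$ be a parameter, define $m$ by \eqref{eq:scaling}, and let $\eps=\eps_0/(1+m)$. If $\alpha+\beta\le1$, we take instead $\eps=\eps_0/(1+\mu_0k/c_v)$, which is admissible for all $\Lambda\ge1$. With $v$ from \eqref{eq:v}, put
\[
v^\natural(x,t)=k\Lambda^\beta N\,v(x,t/N),
\]
where $N$ is determined by $\int_\T v^\natural\dd x=\int_\T v_0\dd x$. Since $\int_\T v\dd x=\int_\T v_I\dd x$, the product $\Lambda^\beta N$ is independent of $\Lambda$. In this subsection the constants may depend on the initial data. We have
\begin{equation}\label{eq:ratio}
c_*\eps\le v^\natural/v_0\le C_*\qquad\text{on }\T\times[-N/4,-N/8].
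\end{equation}

\subsubsection{Connection with the initial data}
Let $T_1>0$, let $0<\sigma\le N/8$ be small, and put $T=2\sigma+T_1+N/8$. We define a smooth positive function $\tilde v$ on $\T\times[0,T)$ in four stages.
\begin{itemize}
\item[-] On $[0,\sigma]$, let $\tilde v=v_0+\sigma H_1(t/\sigma)u_0'$. Here $H_1$ is smooth, $H_1(s)=s$ near $0$, and $H_1=0$ near $1$.
\item[-] On $[\sigma,\sigma+T_1]$, let $\tilde v=(1-H_2)v_0+H_2v^*$, with $H_2$ evaluated at $(t-\sigma)/T_1$. Here $H_2$ is smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. The profile $v^*$ is the initial value of the next stage.
\item[-] On $[\sigma+T_1,2\sigma+T_1]$, let $\tilde v=v^\natural(x,\vartheta(t))$. Here $\vartheta$ is smooth, $0\le\vartheta'\le1$, $\vartheta$ is constant near the left endpoint, and $\vartheta=t-T$ near the right one.
\item[-] On $[T-N/8,T)$, let $\tilde v=v^\natural(x,t-T)$.
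\end{itemize}
Then $\int_\T\tilde v\dd x$ is constant, $\tilde v(\cdot,0)=v_0$ and $\tilde v_t(\cdot,0)=u_0'$. Let $\tilde\theta$ be the solution of \eqref{eq:heat} with this specific volume and with initial value $\theta_0$ (see Lemma \ref{lem:standard}). Its maximum $Y(t)$ satisfies, for almost every $t$,
\[
Y'\le a_1Y+a_2Y^\alpha,\qquad a_1=r\max_x\Big(-\frac{\tilde v_t}{\tilde v}\Big)^+,\qquad a_2=\frac{\mu_0}{c_v}\max_x\frac{\tilde v_t^2}{\tilde v}.
\]
For fixed $\Lambda$, the first and third stages contribute $O(\sigma)$ to the integrals of $a_1$ and $a_2$. In the second stage, with $p=\min(v^*/v_0)\in[c_*\eps,1]$, we have
\[
-\frac{\tilde v_t}{\tilde v}\le-\partial_t\log(1-H_2+pH_2).
\]
Together with \eqref{eq:ratio}, this yields
\begin{equation}\label{eq:a1a2}
\int_0^{T-N/8}a_1\dd t\le r\log\frac1{c_*\eps}+O(\sigma),\qquad \int_0^{T-N/8}a_2\dd t\le\frac{C_*}{\eps T_1}+O(\sigma).
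\end{equation}
We claim that the parameters can be chosen so that $\tilde\theta$ exists up to time $T-N/8$ and
\begin{equation}\label{eq:start}
\tilde\theta(\cdot,T-N/8)<\Lambda\,\oth(\cdot,-\tfrac18).
\end{equation}
By Lemma \ref{lem:upper}, the right-hand side is at least $c_*\Lambda$.

Suppose first that $\alpha+\beta\le1$ and that $T$ is prescribed. Then $\eps$ is fixed and $N\to0$ as $\Lambda\to\infty$. For large $\Lambda$ and small $\sigma$ we can take $T_1=T-2\sigma-N/8\ge T/2$, and the integrals in \eqref{eq:a1a2} are bounded independently of $\Lambda$. As $\alpha<1$, so is $Y$, and \eqref{eq:start} holds for large $\Lambda$.

Suppose now that $\alpha+\beta>1$. For fixed $\Lambda$, take $T_1$ large and $\sigma$ small. Then \eqref{eq:a1a2} gives
\[
Y\le2(c_*\eps)^{-r}\max\theta_0\le C_*\Lambda^{r(\alpha+\beta-1)}.
\]
By \eqref{hp}, we again obtain \eqref{eq:start} for large $\Lambda$.

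\subsubsection{The last stage}
Put $\theta(x,t)=\Lambda^{-1}\tilde\theta(x,T+Nt)$ for $t\ge-\frac18$. By \eqref{eq:scaling}, $\Hc_m[\theta]=0$. At $t=-\frac18$ we have $\theta<\oth$ by \eqref{eq:start}, and $\theta>\uth$ if $\delta$ is small. Lemmas \ref{lem:upper}, \ref{lem:lower} and \ref{lem:standard} show that $\theta$ exists on $[-\frac18,0)$ and that $\uth\le\theta\le\oth$. Hence Lemma \ref{lem:tame} applies.

Recall that $\theta\le E^C\Theta$ and $v\ge\eps\Theta^\lambda e^{-G}$. By \eqref{eq:flat} and \eqref{eq:tame}, every derivative (including that of order zero) of
\[
\theta,\qquad \theta^\alpha w_t,\qquad \theta/v
\]
is bounded by a multiple of $\Theta^{1-\eta}$, $\Theta^{\alpha-\eta}$, $\Theta^{1-\lambda-\eta}$, respectively, for every $\eta>0$. Since $\alpha>0$ and $\lambda<1$, these three functions extend smoothly to $t=0$ and are flat at $(0,0)$. The lower barrier gives $\theta(x,0)>0$ for $x\ne0$.

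\subsubsection{The force}
Define $u$ and $f$ by \eqref{eq:uf}, with $\tilde v$ and $\tilde\theta$. Then $u(\cdot,0)=u_0$. We have shown that $\tilde v$, $\tilde\theta$ and both terms of $\Sigma$ are smooth on $\T\times[0,T]$. Hence so are $u$ and $f$, and $f$ has a smooth extension with bounded support. This proves 1)--3). For symmetric data $\tilde v$ is even, so $\tilde\theta$ is even by uniqueness, and $u$ is odd. \qed

\subsection{Proof of intermediate results}\label{subsec:proofinter}

\subsubsection{Proof of Lemma \ref{lem:upper}}
We define the barrier by prescribing its heat flux. Fix smooth functions $J,Z,\omega$ such that
\begin{itemize}
\item[-] $J$ is odd, supported in $(-2,2)$, and $J(\xi)=\xi$ for $|\xi|\le1$;
\item[-] $Z\ge0$ is supported in $(\frac12,1)$, and $Z(\xi)=2-\xi$ on $[\frac58,\frac78]$;
\item[-] $0\le\omega\le1$, $\omega=0$ on $[0,\frac12]$, and $\omega=1$ on $[1,\infty)$.
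\end{itemize}
For $0\le x\le1$ let $q=q^{\rm in}+q^{\rm out}$, where
\[
q^{\rm in}=-E(\tau)^M\Theta(\tau)J\Big(\frac x\tau\Big),\qquad q^{\rm out}=\sum_{n\ge1}E(x_n)^{2M}\Theta(x_n)\,\omega\Big(\frac{x_n}\tau\Big)Z\Big(\frac x{x_n}\Big).
\]
For each $t$ the sum is finite, and its terms have disjoint supports. Set
\[
\overline U=\Theta(\tau)^{1+\beta}+\int_0^xvq\dd x'.
\]
Near $x=0$ the integrand is the restriction of a smooth odd function, and $q=0$ for $x\ge\frac12$. The even extension of $\overline U$ is therefore smooth on $Q$, and it suffices to consider $x\ge0$.

\smallskip
\paragraph{\textit{Step 1 - Size of the barrier.}}
Write $\overline U=\Theta(\tau)^{1+\beta}+P^{\rm in}+P^{\rm out}+P^{\rm rem}$, where the last three terms are the integrals of $v_Iq^{\rm in}$, $v_Iq^{\rm out}$ and $(v-v_I)q$.

The function $q^{\rm in}$ vanishes for $x\ge2\tau$, and
\[
|q^{\rm in}|+\tau|q^{\rm in}_t|\le E(\tau)^{M+C}\Theta(\tau)\,\frac x\tau,\qquad x\,v_I\le\frac{\Theta(2\tau)^\beta}{E(2\tau)^{2M}}\qquad(x\le2\tau).
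\]
Thus, for large $M$,
\begin{equation}\label{eq:Pin}
|P^{\rm in}|+\tau|P^{\rm in}_t|\le E(\tau)^{C-M}\Theta(\tau)^{1+\beta}\le\tfrac12\Theta(\tau)^{1+\beta}.
\end{equation}

The integral of $v_Iq^{\rm out}\ge0$ over $I_n\cap\{x>0\}$ equals $\omega(x_n/\tau)\Theta(x_n)^{1+\beta}$ times a factor between $E(x_n)^{-C}$ and $C$. Summing over $x_n\le2x$, we find $0\le P^{\rm out}\le C\Theta(2x)^{1+\beta}\le E^C\Theta^{1+\beta}$. If $x\ge2\tau$, there is $n$ with $x/2\le x_n\le x$. Then $\omega(x_n/\tau)=1$, and so $P^{\rm out}\ge E^{-C}\Theta^{1+\beta}$. If $x\le2\tau$, then $\ell\le5\tau$ and $\Theta(\tau)\ge E^{-C}\Theta$. Only the terms with $\tau/2\le x_n\le\tau$ depend on time, whence $\tau|P^{\rm out}_t|\le C\Theta(\tau)^{1+\beta}$.

For the remainder, note that $|q|+\ell|q_t|\le G^C\Theta$ and $|v-v_I|+\ell|v_t|\le C_*\eps G\Theta^\lambda$. Let $\nu=(\lambda-\beta)/2>0$. By \eqref{eq:flat},
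\[
|(v-v_I)q|+\ell\,|\partial_t((v-v_I)q)|\le C_*\eps\,\Theta^{1+\beta+\nu}.
\]
Both $\ell$ and $\Theta^{1+\beta+\nu}/\ell$ are nondecreasing in $x$. Hence $|P^{\rm rem}|+\ell|P^{\rm rem}_t|\le C_*\eps\,\Theta^{1+\beta+\nu}$. For small $\eps_0$ this is negligible compared with $E^{-C}\Theta^{1+\beta}$, again by \eqref{eq:flat}.

Altogether, $E^{-C}\Theta^{1+\beta}\le\overline U\le E^C\Theta^{1+\beta}$ and
\[
|\overline U_t|\le\frac{E(\tau)^C\Theta(\tau)^{1+\beta}}{\tau}+\frac{\Theta^{1+\beta}}{\ell}.
\]
For large $M$ the function $l\mapsto E(l)^C\Theta(l)^{1+\beta}/l$ is nondecreasing, because its logarithmic derivative with respect to $\log l$ is at least $\beta-C/G(l)$. As $\tau\le\ell$, the function $\oth=\overline U^{1/(1+\beta)}$ satisfies
\begin{equation}\label{eq:size}
E^{-C}\Theta\le\oth\le E^C\Theta,\qquad |\oth_t|\le E^C\Theta/\ell .
\end{equation}
We stress that $C$ does not depend on $M$.

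\smallskip
\paragraph{\textit{Step 2 - The differential inequality.}}
By \eqref{eq:vbounds}, \eqref{eq:flat} and $\alpha+\lambda>1$, the viscous heating satisfies
\[
m\,\oth^{\,\alpha}\frac{v_t^2}{v}\le C_*m\eps\,G^C\frac{\Theta^{\alpha+\lambda}}{\ell^2}\le\frac\Theta\ell
\]
if $\eps_0$ is small. Since $\overline U_x/v=q$, \eqref{eq:size} gives
\begin{equation}\label{eq:resid}
\Hc_m[\oth]\ge-q_x+r\oth\Big(w_t+\frac{2b}\ell\Big)-E^C\frac\Theta\ell .
\end{equation}
The middle term is nonnegative by \eqref{eq:wt}. We distinguish three cases.
\begin{enumerate}[label=(\alph*)]
\item Let $x\le\tau/4$, or let $x\le\tau$ and $x\in I_n$ for some $n$. In the first case $q^{\rm out}$ vanishes, and in the second $q^{\rm out}_x\le0$. Therefore
\[
-q_x\ge E(\tau)^M\Theta(\tau)/\tau\ge E^{M-C}\Theta/\ell .
\]
\item Let $x\ge\tau$ and $x\in I_n$. Then $\omega(x_n/\tau)=1$, so that
\[
-q^{\rm out}_x=E(x_n)^{2M}\Theta(x_n)/x_n\ge E^{2M-C}\Theta/\ell,\qquad |q^{\rm in}_x|\le E^{M+C}\Theta/\ell .
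\]
\item Let $x\ge\tau/4$ and $x\notin\bigcup_nI_n$. Then $|q_x|\le E^{2M+C}\Theta/\ell$. By \eqref{eq:pump}, the middle term in \eqref{eq:resid} is at least $E^{3M-C}\Theta/\ell$.
\end{enumerate}
In each case the right-hand side of \eqref{eq:resid} is positive, provided that $M$ is large in terms of $C$. \qed

\subsubsection{Proof of Lemma \ref{lem:lower}}
Since $b\ge1$ and $\ell G'(\varphi-2)\ge0$, we have
\[
\partial_t\log\uth=\big(b+r\ell G'(\varphi-2)\big)\frac{\ell_t}\ell+rG\varphi_t\le-\frac7{8\ell}+rG\varphi_t .
\]
By \eqref{eq:wt}, it follows that $\uth_t+r\uth\,w_t\le-5\uth/(8\ell)$. The viscous term in $\Hc_m[\uth]$ is nonpositive.

The function $\uth$ depends on $x$ only through $\ell$. The conduction term thus vanishes outside the set in \eqref{eq:ellx}. On that set $\chi=1$ and $|x|$ is comparable with $\ell$, so that
\begin{equation}\label{eq:core}
v\ge G^{-C}\Theta^\beta/\ell,\qquad |v_x|\le C_*Gv/\ell .
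\end{equation}
Since $\uth\le\delta\Theta e^{-rG}$, we obtain
\[
\Big|\Big(\frac{(\uth^{1+\beta})_x}{v}\Big)_x\Big|\le C_*G^2\frac{\uth^{1+\beta}}{v\ell^2}\le C_*\delta^\beta G^Ce^{-r\beta G}\,\frac{\uth}{\ell}.
\]
As $\beta>0$, the right-hand side is at most $\uth/(2\ell)$ for small $\delta$. \qed

\subsubsection{Proof of Lemma \ref{lem:tame}}
Let $\Gamma(n,L)$ be the constant of Lemma \ref{lem:time}, which we may take nondecreasing in both arguments. We choose $(s_j)$ so that $e^{s_j}\ge\Gamma\big(j,\exp((e^{3M}+j)^2)\big)$. If $s_j\le\log(1/l)\le s_{j+1}$, then $G(l)\le e^{3M}+j$. Hence, for each $n$,
\begin{equation}\label{eq:diag}
\Gamma\big(n,e^{G(l)^2}\big)\le1/l\qquad\text{for all sufficiently small }l .
\end{equation}
In the rest of this proof, constants may depend on everything except the point considered.

\smallskip
\paragraph{\textit{Step 1 - The specific volume.}}
By \eqref{eq:chi} and \eqref{eq:flat}, $|\partial_x^iv_I|\le Cv_I^{1-\eta}$ for every $\eta\in(0,1)$. Moreover $v\ge v_I/2$ and $v\ge v_W\ge\Theta/C$. Thus $|\partial_x^iv_I|/v\le C\Theta^{-\eta}$. Together with \eqref{eq:vW} and \eqref{eq:flat}, this gives $|\partial_x^i\partial_t^jv|/v\le C\Theta^{-\eta}$. The bound for $w$ follows.

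\smallskip
\paragraph{\textit{Step 2 - Time derivatives of the temperature.}}
Where $\ell$ is bounded from below, $\theta$ and $v$ are bounded from above and below, and Lemma \ref{lem:standard}(ii) gives the claim. So let $\ell_0=\ell(x_0,t_0)\le\frac1{100}$ be small, and write $\Theta_0=\Theta(\ell_0)$ and $G_0=G(\ell_0)$. In the variables $(X,S)=(x,t)/\ell_0$ we set
\[
U=\Big(\frac\theta{\Theta_0}\Big)^{1+\beta},\qquad \hat v=\frac{\ell_0v}{\Theta_0^\beta},\qquad \hat q=\frac{U_X}{\hat v},\qquad g=\frac\ell{\ell_0}.
\]
These functions solve \eqref{eq:system} on $[-20,20]\times[-10,t_0/\ell_0]$, with
\[
B_1=-r\ell_0w_t,\qquad B_2=m\ell_0\Theta_0^{\alpha-1}v_tw_t .
\]
By \eqref{eq:ell}, $g\ge10$ for $|X|=20$ and for $S=-10$. Given $n$, we check \eqref{eq:hyp} on $\{\frac12<g<10\}$ with $L=Ce^{CG_0}$.
\begin{itemize}
\item[-] The barriers give $L^{-1}\le U\le L$.
\item[-] The function $\Theta(l)^\beta/l$ is increasing near $0$, and $\lambda>\beta$. Hence $\hat v\le L$.
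\item[-] The bounds for the time derivatives of $\hat v$, $B_1$ and $B_2$ follow from \eqref{eq:vbounds}, \eqref{eq:flat} and $\alpha+\lambda>1$.
\item[-] The derivatives $g_S$ and $g_X$ are bounded. Where $g_X\ne0$ we have $\hat v\ge L^{-1}$, by \eqref{eq:ellx} and \eqref{eq:core}.
\end{itemize}
Assume $x_0\ge0$, the other case being symmetric, and choose $i$ with $4\ell_0\le x_i<8\ell_0$. Since $x_0\le2\ell_0$, the interval $[x_0,x_i]$ contains $I_i'\cap\{x>0\}$. On $[x_0,x_i]\times\{t_0\}$ we have $1\le g\le9$, and the integral of $\hat v$ with respect to $X$ is at least $L^{-1}$.

Since $G_0\to\infty$ as $\ell_0\to0$, we may replace $L$ by $e^{G_0^2}$ when $\ell_0$ is small enough, depending on $n$. Lemma \ref{lem:time} and \eqref{eq:diag} then give
\begin{equation}\label{eq:timeder}
|\partial_S^jU|+|\partial_S^j\hat q|\le1/\ell_0\qquad\text{at }(x_0,t_0)/\ell_0,\quad j\le n .
\end{equation}

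\smallskip
\paragraph{\textit{Step 3 - Mixed derivatives.}}
The system \eqref{eq:system} expresses $U_X$ and $\hat q_X$ without space derivatives of $U$ and $\hat q$. By induction, every derivative of $U$ is a polynomial in time derivatives of $U$ and $\hat q$, in real powers of $U$, and in derivatives of $\hat v$, $B_1$, $B_2$. At $(x_0,t_0)/\ell_0$ each of these quantities is $O(\Theta_0^{-\eta})$ for every $\eta>0$. This follows from \eqref{eq:timeder}, the barriers, Step 1 and \eqref{eq:flat}. For $B_2$ we also use \eqref{eq:vW} and the identity $v_t=\partial_tv_W$, which holds in this region. Scaling back costs only powers of $\ell_0$, and \eqref{eq:tame} follows. \qed

\section{The case of constant viscosity}\label{sec:const}

We prove Proposition \ref{prop:const}. By \eqref{eq:energy} and Gronwall's lemma, $\|u\|_2$ and $\|\theta\|_1$ are bounded on $[0,T)$. Let $\bar u_0$ be the mean value of $u_0$, and put
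\[
\Phi(x,t)=\int_0^t\Sigma(x,s)\dd s+\int_0^x(u_0-\bar u_0)\dd x',\qquad \Sigma=\frac{\mu_0u_x-R\theta}{v}.
\]
By \eqref{eq:mom}, $\Phi_x=u-\bar u_0-\int_0^tf\dd s$ is bounded in $L^2(\T)$. Moreover,
\[
\frac{\mathrm d}{\mathrm dt}\int_\T v\Phi\dd x=-\int_\T u\Phi_x\dd x-R\int_\T\theta\dd x
\]
is bounded. As $\int_\T v\dd x$ is constant, both a weighted mean and the oscillation of $\Phi$ are bounded, and so is $\Phi$. Since $\mu_0(\log v)_t\ge\Sigma=\Phi_t$, we obtain $\inf v>0$. Completing the square in \eqref{eq:heat} gives
\[
c_v\theta_t-\Big(\frac{\kappa\theta_x}{v}\Big)_x\ge-\frac{R^2\theta^2}{4\mu_0v}.
\]
Hence $1/\min_x\theta$ grows at most linearly in time. \qed

\appendix

\section{Two parabolic lemmas}

The first lemma collects classical facts. It applies equally to \eqref{eq:heat} with a prescribed specific volume.

\begin{lemm}\label{lem:standard}
Let $v$ be smooth and positive on $\T\times[t_1,t_2)$.
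\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For smooth positive data at $t_1$, the equation $\Hc_m[\theta]=0$ has a unique maximal smooth positive solution. It can cease to exist before $t_2$ only by becoming unbounded.
\item Suppose that $\theta$ and $v$ are bounded from above and below on a backward space-time cylinder, and that all derivatives of $v$ are bounded there. Then all derivatives of $\theta$ are bounded on any smaller cylinder with the same top. The bounds depend only on those assumed and on the sizes of the cylinders.
\item If $\Hc_m[\oth]>0$ and $\theta<\oth$ at $t_1$, then $\theta<\oth$ at later times. The analogous statement holds for strict subsolutions.
\end{enumerate}
\end{lemm}

Indeed, $\frac{\mathrm d}{\mathrm dt}\min\theta\ge-r\|w_t\|_\infty\min\theta$, so the equation is uniformly parabolic on compact time intervals as long as $\theta$ is bounded. Then (i) and (ii) follow from local existence, the De Giorgi--Nash theorem and the Schauder estimates \cite[Chapters III--V]{LSU}. For (iii), evaluate both operators at a first point of contact.

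The second lemma assumes no lower bound for $v$, except where the function $g$ used for the localization varies in space. We consider the system
\begin{equation}\label{eq:system}
a(U)U_t=q_x+B_1U^{\frac1{1+\beta}}+B_2U^{\frac\alpha{1+\beta}},\qquad U_x=vq,\qquad a(U)=\frac{U^{-\beta/(1+\beta)}}{1+\beta}.
\end{equation}

\begin{lemm}[Bounds for time derivatives]\label{lem:time}
Let $n\in\N$, $L\ge1$ and $t_1\in[-1,0]$. Let $g$ be smooth on $[-20,20]\times[-10,t_1]$, with $g\ge10$ for $|x|=20$ and for $t=-10$. Suppose that smooth functions solve \eqref{eq:system} on $\{\frac12<g<10\}$ and satisfy there, for $j\le n+2$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
L^{-1}\le U\le L,\qquad 0<v\le L,\qquad |\partial_t^jv|\le Lv,\\
|\partial_t^jB_1|+|\partial_t^jB_2|\le L,\qquad |g_t|\le L,\qquad g_x^2\le Lv .
\end{gathered}
\end{equation}
Let $I$ be an interval on which $1\le g(\cdot,t_1)\le9$ and $\int_Iv(\cdot,t_1)\dd x\ge L^{-1}$. Then
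\[
|\partial_t^jU|+|\partial_t^jq|\le\Gamma(n,L)\qquad\text{on }I\times\{t_1\},\quad j\le n,
\]
where $\Gamma$ depends only on $n,L,\alpha,\beta$.
\end{lemm}

\begin{proof}
All constants depend only on $n,L,\alpha,\beta$. We use finitely many cutoff functions $\zeta=\zeta_0(g)$, with $0\le\zeta_0\le1$ supported in $(\frac12,10)$ and equal to $1$ on $[1,9]$. Each of them equals $1$ on the support of the next. They vanish for $t=-10$ and for $|x|=20$, and
\[
|\zeta_t|\le C,\qquad |\zeta_x|\le C\sqrt v\le C .
\]
Norms are taken over the support of the current cutoff. Put $U_j=\partial_t^jU$ and $q_j=\partial_t^jq$. Differentiating \eqref{eq:system} in time, we get
\begin{equation}\label{eq:diffj}
a(U)U_{j+1}=\partial_xq_j+\mathcal R_j,\qquad \partial_xU_j=vq_j+O\Big(v\sum_{i<j}|q_i|\Big).
\end{equation}
Here $\mathcal R_0$ is bounded. If $j\ge1$ and $U_0,\dots,U_{j-1}$ are bounded, then
\[
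|\mathcal R_j|\le C(1+|U_1|)(1+|U_j|).
\]
We prove by induction on $j\le n+1$ the bounds
\begin{equation}\tag{$S_j$}
U_i\in L^\infty\ \text{ and }\ \sqrt v\,q_i\in L^\infty_tL^2_x\quad(i\le j),\qquad U_{j+1}\in L^2_{x,t}.
\end{equation}

\smallskip
\emph{First estimate.} We claim that $\sqrt v\,q_j$ and $\mathcal R_j$ are bounded in $L^2_{x,t}$, and $U_j$ in $L^\infty_tL^2_x$. For $j=0$ this follows by testing \eqref{eq:system} with $\zeta^2U$, since $Ua(U)U_t$ is the time derivative of a bounded function. Let $j\ge1$ and assume $(S_{j-1})$. Testing \eqref{eq:diffj} with $\zeta^2U_j$ and using Young's inequality, we find
\[
\frac{\mathrm d}{\mathrm dt}\int\zeta^2a(U)U_j^2\dd x+\|\zeta\sqrt v\,q_j\|_2^2\le C\int\zeta^2|U_1|U_j^2\dd x+C\big(1+\|U_1\|_2^2+\|U_j\|_2^2\big).
\]
The second identity in \eqref{eq:diffj} gives
\begin{equation}\label{eq:sup}
\|\zeta U_j\|_\infty\le\|\partial_x(\zeta U_j)\|_1\le C\big(\|\zeta\sqrt v\,q_j\|_2+\|U_j\|_2+1\big).
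\end{equation}
The cubic term is at most $C\|\zeta U_j\|_\infty\|\zeta U_j\|_2\|U_1\|_2$. By \eqref{eq:sup}, it is bounded by
\[
\tfrac12\|\zeta\sqrt v\,q_j\|_2^2+C\big(1+\|U_1\|_2^2+\|U_j\|_2^2\big)\big(1+\|\zeta U_j\|_2^2\big).
\]
The first bracket is integrable in time by $(S_{j-1})$. Gronwall's lemma and \eqref{eq:sup} now bound $\zeta\sqrt v\,q_j$ in $L^2_{x,t}$ and $\zeta U_j$ in $L^\infty_tL^2_x\cap L^2_tL^\infty_x$. In particular $\zeta U_j$ is bounded in $L^4_{x,t}$. The bound for $\mathcal R_j$ follows on the support of the next cutoff.

\smallskip
\emph{Second estimate.} We test \eqref{eq:diffj} with $\zeta^2U_{j+1}$, using the next cutoff. We have
\[
\zeta^2q_j\,\partial_xU_{j+1}=\tfrac12\partial_t(\zeta^2vq_j^2)+O\Big(v\sum_{i\le j}q_i^2\Big),\qquad |\zeta\zeta_xq_jU_{j+1}|\le C\sqrt v\,|q_j|\,\zeta|U_{j+1}|.
\]
Therefore
\[
\frac{\mathrm d}{\mathrm dt}\|\zeta\sqrt v\,q_j\|_2^2+\int\zeta^2a(U)U_{j+1}^2\dd x\le C\Big(\|\mathcal R_j\|_2^2+\sum_{i\le j}\|\sqrt v\,q_i\|_2^2\Big).
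\]
The right-hand side is integrable in time by the first estimate. This bounds $\zeta\sqrt v\,q_j$ in $L^\infty_tL^2_x$ and $\zeta U_{j+1}$ in $L^2_{x,t}$. By \eqref{eq:sup}, $\zeta U_j$ is bounded, and $(S_j)$ is proved.

\smallskip
Finally, let $j\le n$. By $(S_{n+1})$ and \eqref{eq:diffj}, $U_j$ and $\partial_xq_j$ are bounded on $I\times\{t_1\}$. Since $\int_Ivq_j^2\dd x\le C$ and $\int_Iv\dd x\ge L^{-1}$, we have $|q_j|\le C$ at some point of $I$. Hence $q_j$ is bounded on all of $I$.
\end{proof}

\end{document}
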